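\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\renewcommand{\H}{\mathrm H}
\renewcommand{\L}{\mathrm L}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cL}{\mathcal L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}

\begin{document}
\title[Spectral estimates on the sphere with optimal remainder]{Semi-classical spectral estimates on the sphere with optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolbeault, Esteban and Laptev showed that the optimal bound for the first eigenvalue of $-\Delta-V$ on $\S^d$, in terms of the $\L^{\gamma+d/2}$ norm of $V$, is asymptotically equivalent to the Euclidean one. We prove that it never exceeds the Euclidean bound by more than an explicit constant, in all dimensions and for all subcritical exponents. We find the optimal constant for $\gamma=1$ in every dimension, and for all $\gamma\ge\gamma_0>3/4$ in high dimensions. It is then achieved only by a constant potential, and the threshold $3/4$ cannot be lowered. Equivalently, we obtain Gagliardo-Nirenberg inequalities on the sphere in which both constants are optimal.
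\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}

We consider the lowest eigenvalue $\lambda_1(-\Delta-V)$ of a Schr\"odinger operator on the unit sphere $\S^d$, $d\ge1$, and ask how far it can lie below the optimal Euclidean bound.

We write $d\omega$ for the surface measure, $d\sigma=d\omega/|\S^d|$, and $\|\cdot\|_r$ for the norm of $\L^r(\S^d,d\sigma)$. Throughout the paper, $\gamma>\max\{0,1-d/2\}$ and
\[
p=\gamma+\frac d2\,,\quad q=\frac{2p}{p-1}\,,\quad\vartheta=\frac d{2p}\,,\quad\alpha_*=\frac{d\,(d-2)}4\,,\quad\mu_0=\frac d2\,(p-1)\,.
\]
Let $\L^1_{\gamma,d}$ be the best constant in the Keller-Lieb-Thirring inequality $|\lambda_1(-\Delta-\phi)|^\gamma\le\L^1_{\gamma,d}\int_{\R^d}\phi_+^p\,dx$ on $\R^d$, and let
\begin{equation}\label{mu}
\mu(\alpha):=\min_{v\in\H^1(\S^d)\setminus\{0\}}\frac{\|\nabla v\|_2^2+\alpha\,\|v\|_2^2}{\|v\|_q^2}\,.
\end{equation}
Our starting point is the following result of J.~Dolbeault, M.J.~Esteban and A.~Laptev \cite[Theorem~1 and Sections 2--3]{DEL}, which builds on \cite{BVV,Be}. The function $\alpha\mapsto\mu(\alpha)$ is concave and increasing on $\R^+$. Its inverse $\mu\mapsto\alpha(\mu)$ gives the optimal estimate
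\[
\lambda_1(-\Delta-V)\ge-\,\alpha\big(\|V_+\|_p\big)\,.
\]
If $\mu\le\mu_0$, then $\alpha(\mu)=\mu$ and the minimizers in \eqref{mu} are constant. If $\mu>\mu_0$, then $\alpha(\mu)>\mu$. Finally,
\begin{equation}\label{Asymp}
\alpha(\mu)=\mathsf c\,\mu^{p/\gamma}\,(1+o(1))\quad\mbox{as}\quad\mu\to+\infty\,,\qquad\mathsf c:=\big(\L^1_{\gamma,d}\,|\S^d|\big)^{1/\gamma}\,.
\end{equation}
The leading term in \eqref{Asymp} is the Euclidean bound. Our first result replaces the error $o(\mu^{p/\gamma})$ by explicit constants.

\begin{thm}\label{Thm1}
Let $d\ge1$ and $\gamma>\max\{0,1-d/2\}$. Then
\[
\sB_{\gamma,d}:=\sup_{\mu>0}\big(\alpha(\mu)-\mathsf c\,\mu^{p/\gamma}\big)\le
\begin{cases}\frac{d^2}{2q}&\mbox{if }\gamma\ge1\,,\\[2pt]\frac{d^2}{2q}+1&\mbox{if }\gamma<1\,.\end{cases}
\]
Moreover, $\alpha(\mu)-\mathsf c\,\mu^{p/\gamma}>\alpha_*$ for any $\mu\ge\mu_0$.
\end{thm}

Since $\frac{d^2}{2q}=\alpha_*+\vartheta\,\gamma$, for $\gamma\ge1$ this locates $\alpha(\mu)$ in an interval of length less than $\min\{\gamma,d/2\}$, on the whole range in which it is not explicit.

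Constant potentials bound $\sB_{\gamma,d}$ from below:
\[
\sB_{\gamma,d}\ge\max_{\mu>0}\big(\mu-\mathsf c\,\mu^{p/\gamma}\big)=\vartheta\,\bar\mu\,,\qquad\bar\mu:=\Big(\frac\gamma p\Big)^{2\gamma/d}\big(\L^1_{\gamma,d}\,|\S^d|\big)^{-2/d}\,,
\]
and the maximum is achieved at $\bar\mu$. The inequality is strict if $\bar\mu>\mu_0$, because $\alpha(\bar\mu)>\bar\mu$ in that case. Our second result deals with the case of equality.

\begin{thm}\label{Thm2}
Given $\gamma_0>3/4$, there is a dimension $d_0(\gamma_0)$ with the following property. Assume that
\begin{enumerate}
\item[(i)] either $\gamma=1$ and $d\ge1$,
\item[(ii)] or $\gamma\ge\gamma_0$ and $d\ge d_0(\gamma_0)$.
\end{enumerate}
Then $\sB_{\gamma,d}=\vartheta\,\bar\mu$. In other words, for any $V\in\L^p(\S^d)$,
\begin{equation}\label{Sharp}
-\,\lambda_1(-\Delta-V)\le\Big(\L^1_{\gamma,d}\int_{\S^d}V_+^{\gamma+\frac d2}\,d\omega\Big)^{1/\gamma}+\vartheta\,\bar\mu\,.
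\end{equation}
Both constants are optimal, and equality holds if and only if $V\equiv\bar\mu$.

In contrast, for any given $\gamma<3/4$, Inequality \eqref{Sharp} is false if $d$ is large enough.
\end{thm}

Let $\mathsf K_{\rm GN}$ be the best constant in $\mathsf K_{\rm GN}\|f\|_{\L^q(\R^d)}^2\le\|\nabla f\|_{\L^2(\R^d)}^{2\vartheta}\|f\|_{\L^2(\R^d)}^{2-2\vartheta}$. By \cite[Appendix~B]{DEL} we have $(\L^1_{\gamma,d})^{-1/p}=\vartheta^{-\vartheta}(1-\vartheta)^{\vartheta-1}\mathsf K_{\rm GN}$, so that $\vartheta\,\bar\mu=\mathsf K_{\rm GN}^{1/\vartheta}\,|\S^d|^{-2/d}$. The duality \eqref{Dual} below turns Theorem~\ref{Thm2} into an interpolation inequality.

\begin{cor}\label{Cor}
In cases {\rm(i)} and {\rm(ii)}, any $v\in\H^1(\S^d)$ with $\int_{\S^d}v^2\,d\omega=1$ satisfies
\[
\Big(\int_{\S^d}|v|^q\,d\omega\Big)^{\frac4{d(q-2)}}\le\mathsf K_{\rm GN}^{-1/\vartheta}\int_{\S^d}|\nabla v|^2\,d\omega+|\S^d|^{-2/d}\,,
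\]
and neither constant can be lowered.
\end{cor}

For $\gamma=1$, that is, $q=2+4/d$, this is the sharp Moser inequality on $\S^d$. On $\S^2$ it is the sharp Ladyzhenskaya inequality.

In the limit case $\gamma=0$, $d\ge3$, the inequality of Corollary~\ref{Cor} is T.~Aubin's Sobolev inequality \cite{Au}. For subcritical exponents, inequalities with the Euclidean leading constant on compact manifolds are studied in \cite{Br,CM,CD}, where the second constant is not explicit. For Nash's inequality on the circle it was computed by E.~Humbert \cite{Hu}. The estimates of \cite{DEL} were extended to manifolds in \cite{DELL}. Explicit upper bounds on $\alpha(\mu)$ for $\mu>\mu_0$ follow from \cite[Section~2.4]{DEL} and \cite{DE}, but they do not have the behavior \eqref{Asymp}. G.~Wang and M.~Zhang \cite{WZ} recently obtained a sharp inequality on $\S^d$ of a different type, which involves a third Lebesgue norm.

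The work closest to ours is that of E.~Bou Dagher and J.~Dolbeault \cite{BD}, whose family of inequalities contains the one of Corollary~\ref{Cor} as a limit case. Section~2.2 of its arXiv version states a lower bound which, in low dimensions, would give $\sB_{\gamma,d}=\vartheta\,\bar\mu$ for every $\gamma$. It is derived by removing a weight through a scaling, a step which bounds the infimum only from above, and it does not hold in that generality: if $d=1$ and $\gamma\to1/2$, then $\L^1_{\gamma,1}\to1/2$, so that $\bar\mu\to1/(2\pi^2)$ while $\mu_0\to0$. We do not use it.

We expect \eqref{Sharp} to hold for all $\gamma\ge1$ and all $d\ge1$. We do not prove this: for $\gamma>1$, Theorem~\ref{Thm2} leaves open the finitely many dimensions $d<d_0(1)$, and we have not computed $d_0$. In these dimensions we only obtain $\vartheta\,\bar\mu\le\sB_{\gamma,d}\le d^2/(2q)$.

Section~\ref{Sec:Optimal} collects identities and estimates for the nonconstant optimal functions of \eqref{mu}; the central one is \eqref{D}. Theorem~\ref{Thm1} is proved in Section~\ref{Sec:Spectral}. Case (i) of Theorem~\ref{Thm2} is treated in Section~\ref{Sec:One} and the high dimensional statements in Section~\ref{Sec:High}. A polynomial computation is deferred to the appendix.

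\section{Interpolation inequalities and their optimal functions}\label{Sec:Optimal}

We use the abbreviations
\[
m=2\gamma\,,\quad n=2p=d+m\,,\quad\kappa=p-1=\frac2{q-2}\,,\quad\eta=1-\vartheta=\frac mn\,.
\]
For a given $\alpha>\mu_0$ we set $\Lambda=\alpha-\mu_0$ and $\delta=2\Lambda/\kappa=(q-2)\,\alpha-d$. Notice that $\vartheta\,\mu_0=d^2/(2q)$ and $\alpha-\alpha_*=\Lambda+d\,m/4$.

\subsection{Monotone optimal functions}

By symmetrization \cite[Chapter~7]{Ba}, \eqref{mu} has a positive minimizer $u$ which is a nondecreasing function of a coordinate $z\in[-1,1]$. It is not constant, since $\mu(\alpha)<\alpha$. It is smooth on $\S^d$, hence a smooth function of $z\in[-1,1]$. With $\nu:=1-z^2$, we normalize it so that
\begin{equation}\label{EL}
\nu\,u''-d\,z\,u'-\alpha\,u+u^{q-1}=0\,.
\end{equation}
Then $u'\ge0$ solves
\begin{equation}\label{EL'}
\nu\,u'''-(d+2)\,z\,u''+\big((q-1)\,u^{q-2}-\alpha-d\big)\,u'=0\,.
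\end{equation}
This is a linear elliptic equation on $\S^{d+2}$, so $u'>0$ on $[-1,1]$ by the strong maximum principle. We can therefore define the smooth functions
\[
h=\frac u{u'}\,,\qquad y=-\,h'=\frac{u\,u''}{u'^2}-1\,,\qquad J=1-\kappa\,y\,,\qquad w=\frac\nu{h^2}\,.
\]
With $M=\|u\|_2^2$, let
\[
\av F0=\frac1M\int_{\S^d}F\,u^2\,d\sigma\,,\qquad\av Fk=\frac1M\int_{\S^d}F\,\nu^k\,u'^2\,d\sigma\quad(k=1,2)\,,
\]
\begin{gather*}
T=\av11\,,\quad S=\av12\,,\quad P=\av{z\,h}1\,,\quad s=\av\nu0=\av{h^2}1\,,\\
\xi=\av z0\,,\quad N=\av{u^{q-2}}0\,,\quad I_k=\av{J^k}2\,.
\end{gather*}
Thus $T=\|\nabla u\|_2^2/M$, $N=\alpha+T$ and $\av{z^2}1=T-S$. For a function $F$ of $z$, we write $\overline F=\av F2/S$. The quantities to be estimated are
\begin{equation}\label{b}
D:=m\,T-d\,\Lambda\qquad\mbox{and}\qquad b:=\alpha-\eta\,N=\frac{d^2}{2q}-\frac Dn\,.
\end{equation}
At a point of differentiability of $\mu$, using $u$ as a test function for nearby values of $\alpha$ gives $\mu'/\mu=1/N$. Since $\mu$ is locally Lipschitz, for any constant $B<\mu_0$ we obtain
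\begin{equation}\label{Derivative}
\frac d{d\alpha}\log\frac{\mu(\alpha)^{1/\eta}}{\alpha-B}=\frac{b-B}{(\alpha-b)(\alpha-B)}\quad\mbox{for a.e. }\alpha>\mu_0\,,
\end{equation}
and this formula can be integrated.

\subsection{Integral identities}

On functions of $z$, $d\sigma$ is proportional to $\nu^{d/2-1}dz$, so that $\int\nu F'\,d\sigma=d\int zF\,d\sigma$. The operator
\[
\cL F:=-\,\nu\,F''+\big((d+2)\,z-2\,\nu\,u''/u'\big)\,F'
\]
satisfies $\av{G\,\cL F}1=\av{F'G'}2$. It is a Laplacian with smooth positive weight $u'^2$ on the zonal functions of $\S^{d+2}$. Hence its spectrum is discrete and its kernel consists of the constants. Notice that $\cL z=(d+2)\,z-2\,(1+y)\,h\,w$.

\begin{lem}\label{Lem:Id}
We have $\cL(z+\kappa\,h)=m\,z-2\,\Lambda\,h$ and
\begin{gather}
2P=d-(d+1)\,s\,,\qquad(d+2)\,P=S\,(2+\overline y)\,,\label{Id1}\\
I_1=m\,(T-S)-2\Lambda P\,,\qquad I_1-I_2=\kappa\,\av{Jy}2=\kappa\,(2\Lambda s-mP)\,,\label{Id2}\\
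D=\big\langle\big(J+\tfrac m{d+2}\big)\big(1-\tfrac{d+1}2\,y\big)\big\rangle_2=\tfrac{d+1}{2\kappa}\,\big\langle\big(J+\tfrac m{d+2}\big)\big(J+\tfrac{m-3}{d+1}\big)\big\rangle_2\,.\label{D}
\end{gather}
\end{lem}

\begin{proof}
A direct computation, followed by the use of \eqref{EL'} and \eqref{EL}, gives
\begin{align*}
\cL h&=(d+2)\,z-\nu\,\frac{u''}{u'}+\frac u{u'^2}\,\big(\nu\,u'''-(d+2)\,z\,u''\big)\\
&=(q-2)\,\nu\,\frac{u''}{u'}-\delta\,h+\big(2-d\,(q-2)\big)\,z\,.
\end{align*}
The first claim follows. Since $(z+\kappa h)'=J$, it means that
\begin{equation}\label{Weak}
\av{J\,G'}2=\av{(m\,z-2\Lambda h)\,G}1
\end{equation}
for any smooth $G$. The choices $G=z$ and $G=h$ give \eqref{Id2}. We obtain \eqref{Id1} by integrating by parts in $\int z\,\nu\,(u^2)'\,d\sigma$ and in $\int\nu^2(u\,u')'\,d\sigma$. Finally,
\[
D=I_1+mS-(d+1)\,\Lambda s\qquad\mbox{and}\qquad2\Lambda s=\big\langle Jy+\tfrac m{d+2}\,(2+y)\big\rangle_2\,,
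\]
which proves \eqref{D}.
\end{proof}

The first identity of Lemma~\ref{Lem:Id} also reads $(\cL+\delta)(z+\kappa h)=(m+\delta)\,z$. Let $z_k$ be the coefficients of $z$ in an orthonormal basis of eigenfunctions of $\cL$, with eigenvalues $\lambda^{(k)}$. Let $\varpi$ be the probability measure which gives the mass $\lambda^{(k)}z_k^2/S$ to $\lambda^{(k)}$. With $\mathcal I:=\av{(\cL z)^2}1$, we have
\begin{equation}\label{Spectral}
\overline J=\int\frac{m+\delta}{\lambda+\delta}\,d\varpi>0\,,\qquad\overline{J^2}=\int\Big(\frac{m+\delta}{\lambda+\delta}\Big)^2d\varpi\,,\qquad\frac{\mathcal I}S=\int\lambda\,d\varpi\,.
\end{equation}

The next estimate comes from a weighted integral identity, in the spirit of \cite{BVV}.

\begin{lem}\label{Lem:Fourth}
Let $E=\av{(1+y)^2\,w}2$, $K=\av{2-(d-2)\,y}2$, $c_2=\frac{\kappa+2}{d\,(d+4)}$ and
\[
c_1=\kappa-(d-2)^2\,c_2=\frac{2\,(d-2)(d+1)+2\,m\,(2d-1)}{d\,(d+4)}\,.
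\]
Then $\mathcal I=4E-(d+2)^2\,(T-S)+2\,(d+2)\,S$ and
\begin{equation}\label{Fourth}
c_1\,E+c_2\,K^2/s\le2\Lambda S+\kappa\,\big[(d+2)(T-S)-S\big]\,.
\end{equation}
\end{lem}

\begin{proof}
We apply $\av{G'}2=\av{G\,\cL z}1$ to $G=z$ and to $G=\nu/h$, for which $G'=y\,w-2z/h$. We also apply \eqref{Weak} to $G=\nu/h$. This gives
\begin{align*}
2\,\av{(1+y)\,z/h}2&=(d+2)(T-S)-S\,,\\
(d+4)\,\av{z/h}2&=\av{(2+3y)\,w}2\,,\\
\av{(2J+m)\,z/h}2&=\av{J\,y\,w}2+2\Lambda S\,.
\end{align*}
The formula for $\mathcal I$ follows from the first line by expanding the square. Since $2J+m=m+n-2\kappa\,(1+y)$, the three lines show that the right-hand side of \eqref{Fourth} equals
\[
\big\langle\big(\tfrac{m+n}{d+4}\,(2+3y)-Jy\big)\,w\big\rangle_2=c_1\,E+c_2\,\big\langle(2-(d-2)\,y)^2\,w\big\rangle_2\,.
\]
We conclude by the Cauchy-Schwarz inequality, because $\av{1/w}2=s$.
\end{proof}

\subsection{Consequences of the second variation}

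Let $A=-\Delta+\alpha-(q-1)\,u^{q-2}$ and $\mathsf q[\phi]=\frac1M\int\phi\,A\phi\,d\sigma$, understood as a form on $\H^1(\S^d)$.

\begin{lem}\label{Lem:Gap}
For any smooth $F$ we have
\[
\av{F'^2}2\ge(d-1)\,\min_{t\in\R}\av{(F-t)^2/\nu}1\,.
\]
In particular, the nonzero eigenvalues of $\cL$ are at least $d-1$.
\end{lem}

\begin{proof}
We may assume that $d\ge2$. Differentiating \eqref{EL} with respect to the polar angle shows that $\psi=\sqrt\nu\,u'$ solves $A\psi=-\,(d-1)\,\psi/\nu$ away from the poles. The function $\psi$ is Lipschitz and vanishes at the poles, so that
\[
\mathsf q[\psi\,(F-t)]=\av{F'^2}2-(d-1)\,\av{(F-t)^2/\nu}1\,.
\]
Choose $t$ such that $\psi\,(F-t)$ is orthogonal to $u^{q-1}$. The left-hand side is then nonnegative, since $u$ is a minimizer in \eqref{mu}.
\end{proof}

Next we use the conformal variation $\phi_0:=\nu\,u'-\kappa\,z\,u$. Such variations are a classical tool: they lead to the Kazdan-Warner identity \cite{KW}, and coordinate functions are used in a second variation in \cite{FL}. From \eqref{EL} and \eqref{EL'} we get
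\[
A(\nu u')=2z\,\Delta u-(d-2)\,\nu u'\,,\qquad A(zu)=d\,zu-2\,\nu u'-(q-2)\,z\,u^{q-1}\,,
\]
hence $A\phi_0=2\Lambda\,zu+m\,\nu u'$. Together with \eqref{Id2}, this gives
\begin{equation}\label{qphi}
\mathsf q[\phi_0]=mS+(2\Lambda-m\kappa)\,P-2\kappa\Lambda\,(1-s)=D-I_2-(m-2)\,\Lambda\,.
\end{equation}
Let $\zeta=\av{z\,u^{q-2}}0/N$. We compute $\int u^{q-1}\phi_0\,d\sigma$ first by parts, and then by using $Au=-\frac2\kappa\,u^{q-1}$ and the symmetry of $A$:
\begin{equation}\label{KW}
\frac1M\int_{\S^d}u^{q-1}\phi_0\,d\sigma=-\,\kappa\,(\alpha-b)\,\zeta=-\,\kappa\,(\alpha-\alpha_*)\,\xi\,.
\end{equation}
Since $u$ is increasing, we have $\zeta>\xi>0$. Therefore
\begin{equation}\label{blower}
b>\alpha_*\,.
\end{equation}

\subsection{Contact values}

For $c>0$, let $B(c)=\sup_{\mu>0}\big(\alpha(\mu)-c\,\mu^{1/\eta}\big)>0$, so that $\sB_{\gamma,d}=B(\mathsf c)$. The number $\alpha(\mu)$ is the maximum of $\mu\,\|v\|_q^2-\|\nabla v\|_2^2$ under the constraint $\|v\|_2=1$. Optimizing first in $\mu$, we find
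\begin{equation}\label{Dual}
B(c)=\sup_{\|v\|_2=1}\Big(\vartheta\,(\eta/c)^{\eta/\vartheta}\,\|v\|_q^{2/\vartheta}-\|\nabla v\|_2^2\Big)\,.
\end{equation}
We say that $\alpha>\mu_0$ is a \emph{contact value} if, for some $c>0$, the supremum which defines $B(c)$ is achieved at $\mu(\alpha)$.

\begin{lem}\label{Lem:Contact}
If $\alpha$ is a contact value, then $B(c)=b$ and $u$ minimizes
\[
\mathcal F[v]=\vartheta\,\log\big(\|\nabla v\|_2^2+b\,\|v\|_2^2\big)+\eta\,\log\|v\|_2^2-\log\|v\|_q^2\,.
\]
If moreover $m\ge2$, then $D-I_2\ge(m-2)\,\big(\Lambda-(\alpha-b)\,\xi^2\big)$.
\end{lem}

\begin{proof}
The function $u/\sqrt M$ is optimal in \eqref{Dual}. Hence $u$ minimizes $\mathcal F$ written with $B(c)$ in place of $b$. The functions $u$ and $u^{q-1}$ are linearly independent, so a comparison of the Euler-Lagrange equation with \eqref{EL} gives $T+B(c)=\vartheta N$, that is, $B(c)=b$.

The coefficient of $t^2$ in $N\,\mathcal F[u+t\,\phi_0]$ is nonnegative. It is equal to
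\[
\mathsf q[\phi_0]+N\Big[(q-2)\,a_2^2-\frac{2\eta}\vartheta\,(a_1-a_2)^2\Big]\,,\quad a_1=\frac{\int u\,\phi_0\,d\sigma}M\,,\quad a_2=\frac{\int u^{q-1}\phi_0\,d\sigma}{MN}\,.
\]
We have $a_1=(\vartheta-\kappa\eta)\,\xi$ and, by \eqref{KW}, $a_2=-\,\kappa\,\eta\,\zeta$. Since $2\,(\kappa\eta-\vartheta)=m-2$, the second term equals
\[
(m-2)(\alpha-b)\,\Big(\xi^2-\frac{\kappa\eta}\vartheta\,(\zeta-\xi)^2\Big)\,.
\]
We conclude with \eqref{qphi}.
\end{proof}

\section{Spectral estimates with an explicit remainder}\label{Sec:Spectral}

If $c>\mathsf c$, then by \eqref{Asymp} the supremum $B(c)$ is achieved at some $\mu>0$. Either $\alpha(\mu)$ is a contact value, or $\mu\le\mu_0$. In the second case $\mu$ also maximizes $t\mapsto t-c\,t^{1/\eta}$, because $\alpha(t)\ge t$ with equality at $t=\mu$. Consequently
\begin{equation}\label{Const}
B(c)=\vartheta\,\mu\le\vartheta\,\min\{\mu_0,\bar\mu\}\,.
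\end{equation}
Notice also that $B(c)$ increases to $\sB_{\gamma,d}$ as $c$ decreases to $\mathsf c$.

\begin{proof}[Proof of Theorem~\ref{Thm1}]
By \eqref{Derivative} and \eqref{blower}, the function $\mu(\alpha)^{1/\eta}/(\alpha-\alpha_*)$ is increasing on $[\mu_0,+\infty)$. Its limit is $1/\mathsf c$, which proves the lower bound.

For the upper bound, by \eqref{b}, \eqref{Const} and Lemma~\ref{Lem:Contact}, it is enough to show that at a contact value we have $D\ge-\,n$, and $D>0$ if $m\ge2$. Jensen's inequality in \eqref{D}, combined with \eqref{Id1}, gives
\begin{equation}\label{Jensen}
D\ge S\,\big(\overline J+\tfrac m{d+2}\big)\big(1-\tfrac{d+1}2\,\overline y\big)=\big((d+2)\,\overline J+m\big)\big(S-\tfrac{d+1}2\,P\big)\,.
\end{equation}
Assume from now on that $D\le0$. Then $S\le\frac{d+1}2\,P$ and $0<\overline J\le\frac{3-m}{d+1}$, so that $m<3$. By the Cauchy-Schwarz inequality, $P^2\le S\,(1-s)$. Since $1-s=\frac{1+2P}{d+1}$ and $P\le d/2$, we get
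\[
S-\frac{d+1}2\,P\ge-\,\frac P{2\,(1-s)}\ge-\,\frac d4\,.
\]
By \eqref{Jensen}, $D\ge-\,\frac{3\,d\,(d+2)}{4\,(d+1)}\ge-\max\{d,2\}>-\,n$.

It remains to exclude the case $2\le m<3$. For any $t\in\R$, the Cauchy-Schwarz inequality applied to $u$ and $\nu u'+t\,zu$ gives
\[
\big(t+\tfrac d2\big)^2\,\xi^2\le S+2\,tP+t^2\,(1-s)\le\tfrac1{d+1}\,\Big(2P\,\big(t+\tfrac{d+1}2\big)^2+t^2\Big)\,.
\]
The choice $t=P/s$ shows that $\xi^2\le\frac{2\,(d+1)\,P}{d^2+2P}\le\frac{2\,(d+1)\,P}{d^2}$. We also have $\xi^2\le1-s$ and $\alpha-b=\Lambda+\eta\,\mu_0+D/n\le\Lambda+\frac{d\,m\,\kappa}{2n}$. Since $\overline y<1/\kappa$,
\[
(d+1)\,\Lambda s=I_1+mS-D\ge mS\ge\frac{m\,\kappa\,(d+2)}{n-1}\,P\,.
\]
Altogether,
\[
\Lambda-(\alpha-b)\,\xi^2\ge\Lambda s-\frac{d\,m\,\kappa}{2n}\,\xi^2\ge m\,\kappa\,P\,\Big(\frac{d+2}{(d+1)(n-1)}-\frac{d+1}{d\,n}\Big)\ge0\,,
\]
because $n<d+3\le(d+1)^2$. Lemma~\ref{Lem:Contact} now gives $D\ge I_2>0$, a contradiction.
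\end{proof}

The same dichotomy reduces Theorem~\ref{Thm2} to the absence of contact values.

\begin{prop}\label{Prop:Reduction}
If there is no contact value, then \eqref{Sharp} holds with optimal constants, and equality is achieved only by $V\equiv\bar\mu$.
\end{prop}

\begin{proof}
By \eqref{Const}, $\sB_{\gamma,d}=\vartheta\,\bar\mu$. The supremum $B(\mathsf c)$ is then achieved at $\bar\mu$. It is not achieved at any $\mu>\mu_0$, so $\bar\mu\le\mu_0$ and $\bar\mu$ is the only maximum point. Equality in \eqref{Sharp} therefore requires $-\,\lambda_1=\|V_+\|_p=\bar\mu$. By H\"older's inequality the first eigenfunction is then a minimizer in \eqref{mu} for $\alpha=\bar\mu$. Hence it is constant, and $V\equiv\bar\mu$. The constant $\L^1_{\gamma,d}$ is optimal by \eqref{Asymp}.
\end{proof}

\section{The optimal remainder in the case $\gamma=1$}\label{Sec:One}

In this section $m=2$, $\kappa=d/2$ and $\mu_0=d^2/4$. We assume that $\alpha$ is a contact value and derive two incompatible inequalities. Define $\sP$, $\sZ$ and $\sH$ by
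\[
P=(d+3)\,\sP\,,\qquad\av y2=(d+2)\,\sP+\sZ\,,\qquad\sH=D-I_2\,.
\]
Lemma~\ref{Lem:Contact} gives $\sH\ge0$, hence $D>0$. By \eqref{qphi} and \eqref{Id1}, $\sH=2S-dP-\Lambda s$. Then \eqref{Id1} and \eqref{Id2} become
\begin{equation}\label{Linear}
\begin{aligned}
2S&=(d+2)^2\,\sP-\sZ\,,&\Lambda s&=(d+4)\,\sP-\sZ-\sH\,,\\
I_1&=(d+2)\,\sP-\tfrac{d+1}2\,\sZ\,,\qquad&I_2&=2\,\sP+\tfrac{d-1}2\,\sZ+d\,\sH\,.
\end{aligned}
\end{equation}

\subsection{Comparison with an inequality on the line}

According to B.~Sz.-Nagy \cite{Na}, the quotient
\[
\frac{\int_\R|f|^{2+4/d}\,dt}{\big(\int_\R f'^2\,dt\big)^{1/d}\,\big(\int_\R f^2\,dt\big)^{1+1/d}}
\]
is maximized on $\H^1(\R)\setminus\{0\}$ by $f=(\cosh t)^{-d/2}$. Under the Emden-Fowler transformation $z=\tanh t$, $f=\nu^{d/4}\,u$, this maximizer corresponds to a constant function on $\S^d$. Hence
\[
\frac{d+1}d\,R\le\Big(\frac{4\,(d+1)}{d^2}\,W\Big)^{1/d}M^{2/d}\,,
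\]
where
\[
R=\av{\nu\,u^{q-2}}0=S-2P+\alpha\,s\,,\qquad W=\frac{\|\nu u'-\frac d2\,zu\|_2^2}M=S-dP+\frac{d^2}4\,(1-s)\,.
\]
The expression of $R$ is obtained by multiplying \eqref{EL} by $\nu u$. On the other hand, $\mathcal F[u]\le\mathcal F[1]$ means that $\vartheta\,M^{2/d}\le b$. Using \eqref{Linear}, we find
\begin{gather*}
\frac{4\,(d+1)}{d^2}\,W=1+\frac{4I_1}{d^2}\,,\qquad\frac b{\vartheta\,\mu_0}=1-\frac{4D}{d^3}>0\,,\\
\frac{d+1}{d\,\mu_0}\,R=1-\frac{4D}{d^3}+\frac{4\,(d+2)}{d^3}\,(\sP-\sZ)\,.
\end{gather*}
Eliminating $M$, we arrive at
\begin{equation}\label{Line}
(1+X)^d\le1+\frac{4\,(d+2)\,\sP-2\,(d+1)\,\sZ}{d^2}\,,\qquad X:=\frac{4\,(d+2)(\sP-\sZ)}{d^3-4D}\,.
\end{equation}

Suppose that $\sZ\le0$. Since $\Lambda s>0$, we have $\sP>\sZ/(d+4)\ge\sZ$. Then $d\,X>\frac{4\,(d+2)}{d^2}\,(\sP-\sZ)$, and \eqref{Line} contradicts Bernoulli's inequality. Hence $\sZ>0$, and $\sP>0$ because $\Lambda s>0$. We set $\theta=\sZ/\sP>0$.

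\subsection{An upper estimate of $\theta$}

Let $J_0=\frac2{d+2}$ and $F=z+\kappa h-J_0\,z$. By Lemma~\ref{Lem:Id}, $\cL F=2h\,\big(J_0\,(1+y)\,w-\Lambda\big)$. Lemma~\ref{Lem:Gap} gives $(d-1)\,\av{F'^2}2\le\av{(\cL F)^2}1$. By \eqref{Linear}, after multiplication by $(d+2)^2$, this reads
\begin{multline*}
(d-1)\,\Big[\tfrac12\,d\,(d+3)(d+4)\,\sZ+d\,(d+2)^2\,\sH\Big]\\
\le4\,(d+2)^2\,\Lambda\,\big[(d+4)\,\sP-\sZ-\sH\big]-8\,(d+2)\,\Lambda\,\big[(d+2)(d+4)\,\sP+\sZ\big]+16\,E\,.
\end{multline*}
In Lemma~\ref{Lem:Fourth} we have $c_1=\frac{2\,(d-1)}d$, $c_2=\frac1{2d}$ and $K=4\,(d+2)\,\sP-(d-1)\,\sZ$, so that
\begin{multline*}
16\,(d-1)\,E\le\Lambda\,\big[8d\,\big((d+2)^2\,\sP-\sZ\big)+4d^2\,(d+2)(d+3)\,\sP\big]\\
-d^3\,(d+3)\,\sZ-4K^2/s\,.
\end{multline*}
We multiply the first inequality by $d-1$, add the second one and use $\sH\ge0$. With $a_d=d^3+4d^2-7d+4>0$ and $e_d=d^3+5d^2+4d-8>0$, we obtain for any $d\ge1$
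\[
\tfrac18\,d\,(d+3)\,a_d\,\sZ+K^2/s\le\Lambda\,\big[2\,(d+2)(d+4)\,\sP-e_d\,\sZ\big]\,.
\]
In particular $\theta<\theta_1:=2\,(d+2)(d+4)/e_d$. Multiplying by $s$ and using $\Lambda s\le(d+4)\,\sP-\sZ$, we get
\begin{equation}\label{First}
d\,(d+3)\,a_d\,s\,\theta\le8\,\sP\,F_1(\theta)\,,
\end{equation}
where
\[
F_1(\theta):=(d+4-\theta)\big(2\,(d+2)(d+4)-e_d\,\theta\big)-\big(4\,(d+2)-(d-1)\,\theta\big)^2\,.
\]
Thus $F_1(\theta)>0$. The function $F_1$ is convex and satisfies $F_1(1)<0$ (see Appendix~\ref{App}), and $F_1(\theta_1)\le0$. Hence $\theta<1$.

\subsection{Proof of Theorem~\ref{Thm2} in case (i)}

We now know that $X\ge\frac{4\,(d+2)}{d^3}\,(\sP-\sZ)>0$. In \eqref{Line} we use
\[
(1+X)^d\ge1+d\,X+\tfrac12\,d\,(d-1)\,X^2\qquad\mbox{and}\qquad d^3X=4\,(d+2)(\sP-\sZ)+4DX\,.
\]
This gives $X\,\big(4D+\frac12\,d^3\,(d-1)\,X\big)\le2\,(d+3)\,\sZ$. Since $D\ge2\,\sP+\frac{d-1}2\,\sZ$, it follows that
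\[
4\,(d+2)(1-\theta)\,\big(d^2+d+2-(d^2-1)\,\theta\big)\,\sP\le d^3\,(d+3)\,\theta\,.
\]
In the right-hand side we replace one factor $d$ by $(d+1)\,s+2\,(d+3)\,\sP$, according to \eqref{Id1}, and obtain
\begin{equation}\label{Second}
2\,\sP\,F_2(\theta)\le d^2\,(d+1)(d+3)\,s\,\theta\,,
\end{equation}
where
\[
F_2(\theta):=2\,(d+2)(1-\theta)\,\big(d^2+d+2-(d^2-1)\,\theta\big)-d^2\,(d+3)^2\,\theta\,.
\]
By \eqref{First} and \eqref{Second}, $F_2(\theta)\le\frac{4\,d\,(d+1)}{a_d}\,F_1(\theta)$. We check in Appendix~\ref{App} that this is impossible when $0<\theta<1$ and $F_1(\theta)>0$. Hence there is no contact value, and Proposition~\ref{Prop:Reduction} applies.\qed

\section{High dimensions and the threshold $\gamma=3/4$}\label{Sec:High}

In this section we estimate $D$ for every $\alpha>\mu_0$, and then integrate \eqref{Derivative}.

\begin{lem}\label{Lem:Upper}
Let $d\ge18$ and $\varrho_d=(d-1)^{3/2}\,(\sqrt{d-1}-4)/d$. Then
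\[
\big(\overline{J^2}\big)^{1/2}\le\frac{m+\delta}{\delta+\varrho_d\,T/S}\,.
\]
\end{lem}

\begin{proof}
Let $z_*=\av z1/T$ and $\hat z=z-z_*$. We use Lemma~\ref{Lem:Gap} three times.

With $F=z$ we get $\av{\hat z^2}1\le S/(d-1)$, so that $1-z_*^2=(S+\av{\hat z^2}1)/T\le\frac d{d-1}\,\frac ST$.

With $F=\nu\,\hat z$, the minimum is achieved at $t=0$, and $F'=1-z_*^2-\hat z\,(3z+z_*)$. The triangle inequality gives $(\sqrt{d-1}-4)\,\av{\hat z^2}2^{1/2}\le(1-z_*^2)\,S^{1/2}$.

With $F=\cL^{-1}\hat z$, we have $\av{F'^2}2=\av{\hat z\,(F-t)}1\le\av{\hat z^2}2^{1/2}\,\av{(F-t)^2/\nu}1^{1/2}$ for any $t$. Hence
\[
\int\lambda^{-2}\,d\varpi=\frac{\av{F'^2}2}S\le\frac{\av{\hat z^2}2}{(d-1)\,S}\le\Big(\frac S{\varrho_d\,T}\Big)^2\,.
\]
Since $(\lambda+\delta)^{-2}$ is a concave increasing function of $\lambda^{-2}$, the result follows from \eqref{Spectral} and Jensen's inequality.
\end{proof}

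Fix $m_0>0$. Below, $O(\cdot)$ and $o(1)$ refer to $d\to\infty$ and are uniform with respect to $m\ge m_0$ and $\alpha>\mu_0$. We use the variables
\[
\ell=\frac{4\Lambda}{d\,m}\,,\qquad x=\frac\ell{1+\ell}=\frac\Lambda{\alpha-\alpha_*}\,,\qquad\tau=\eta\,x\in(0,1)\,,\qquad j=\frac dm\,J\,.
\]

\begin{prop}\label{Prop:High}
We have $D=d\,m\,\tau\,\big[\big(1-\frac3{2m}\big)\,\Psi+o(1)\big]$, where $\Psi:=\frac14\,\overline{(1+j)^2}$ satisfies
\[
\frac9{4\,(2+\tau)^2}-o(1)\le\Psi\le\frac1{(1+\tau)^2}+o(1)\,.
\]
\end{prop}

\begin{proof}
\emph{Upper estimate of $j$.} By \eqref{Spectral} and Lemma~\ref{Lem:Gap}, $0<\overline J\le n/(d-1)$, so that $\overline y=O(1/d)$. Then \eqref{Id1} and \eqref{Id2} give
\[
P=\frac{2S}d\,\big(1+O(1/d)\big)\,,\qquad\frac{T-S}S=\frac{\overline J}m+\ell\,\big(1+O(1/d)\big)\,.
\]
Up to factors $1+O(1/d)$, we have $\delta=d\,(1+\ell)\,\tau$ and $m+\delta=m\,(1+\ell)(1-\tau)$. Since $\varrho_d\sim d$, Lemma~\ref{Lem:Upper} shows that
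\begin{equation}\label{jUpper}
0<\overline j\le\big(\overline{j^2}\big)^{1/2}\le\frac{1-\tau}{1+\tau}+o(1)\,.
\end{equation}
This proves the upper bound on $\Psi$. It also gives $(T-S)/S=\ell+O((1+\ell)/d)$ and $I_1-I_2=O(S\,m\,n/d^2)$. By \eqref{Id2}, $2\Lambda s=mP\,(1+O(1/d))$. Combined with \eqref{Id1}, this yields
\begin{equation}\label{Ss}
S=\frac{d^2}4\,x\,\big(1+O(1/d)\big)\,,\qquad\frac Ss=\frac{d^2}4\,\ell\,\big(1+O(1/d)\big)\,.
\end{equation}

\emph{Lower estimate of $j$.} By Lemma~\ref{Lem:Fourth},
\begin{multline*}
c_1\,\mathcal I\le8\Lambda S+(d+2)\big(4\kappa-c_1\,(d+2)\big)\,(T-S)\\
+\big(2\,c_1\,(d+2)-4\kappa\big)\,S-4\,c_2\,K^2/s\,.
\end{multline*}
The coefficient of $T-S$ is equal to $\frac{2\,(d^2-4)}{d\,(d+4)}\,\big(d-2-m\,(d+1)\big)$, and $8\Lambda S=\frac{4\,(d+2)}{2+\overline y}\,\big(m\,(T-S)-I_1\big)$ by \eqref{Id1} and \eqref{Id2}. Let
\[
t:=1-\tfrac d2\,\overline y=\eta\,(1+\overline j)+O(1/d)\,.
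\]
Up to errors $O\big(n\,(1+\ell)\,S/d\big)$, the four terms of the right-hand side are respectively
\begin{gather*}
2m\,(d+1+t)(T-S)-2m\,\overline j\,S\,,\qquad\big(2d-2m\,(d-3)\big)(T-S)\,,\\
(2d+6m)\,S\,,\qquad-\,2n\,t^2\,\ell\,S\,.
\end{gather*}
Since $c_1=\frac{2n}d\,(1+\eta)\,(1+O(1/d))$, we obtain
\[
\frac{(1+\eta)\,\mathcal I}{d\,S}\le\ell\,\big(1+3\eta+\eta\,t-t^2\big)+1+2\eta-\eta\,\overline j+O\Big(\frac{1+\ell}d\Big)\,.
\]
By \eqref{Spectral} and Jensen's inequality, $\overline J\,(\delta+\mathcal I/S)\ge m+\delta$. We multiply by $\frac{1+\eta}{m\,(1+\ell)}$ and get
\[
\overline j\,\Big(1+2\eta-\eta\,\overline j+\tau\,\big[2+\overline j+\eta\,(1-\overline j-\overline j^{\,2})\big]\Big)-(1+\eta)(1-\tau)\ge-\,O(1/d)\,.
\]
The left-hand side factors as $\big(1+\eta\,(1-\overline j)\big)\big(\tau\,(1+\overline j)^2+\overline j-1\big)$. By \eqref{jUpper} the first factor is at least $1-o(1)$, so that
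\[
\tau\,(1+\overline j)^2+\overline j-1\ge-\,O(1/d)\,.
\]
As a function of $\overline j\ge0$, this expression has slope at least $1$. At $1+\overline j=\frac3{2+\tau}$ its value is $-\,2\,\big(\frac{1-\tau}{2+\tau}\big)^2\le0$. Hence $1+\overline j\ge\frac3{2+\tau}-o(1)$, which proves the lower bound on $\Psi$. Using \eqref{jUpper} again, we also find that $\overline j\ge1-4\tau-o(1)$.

\emph{Conclusion.} By \eqref{D} and \eqref{Ss},
\[
D=d\,m\,\tau\,\Big[\Psi-\frac3{2m}\,\frac{1+\overline j}2+O(1/d)\Big]\,.
\]
Both $\Psi$ and $(1+\overline j)/2$ are equal to $1+O(\tau)+o(1)$, and $\tau/m\le1/n=o(1)$. This completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Thm2}]
In case (ii) we take $m_0=2\gamma_0$, so that $1-\frac3{2m}$ is bounded from below by a positive constant. Assume that $\alpha_1$ is a contact value, with corresponding quantities $b_1$, $D_1$ and $\tau_1$. For $d$ large we have $D_1>0$, hence $b_1<\mu_0$. By Lemma~\ref{Lem:Contact}, the function $\mu(\alpha)^{1/\eta}/(\alpha-b_1)$ achieves its minimum on $[\mu_0,+\infty)$ at $\alpha_1$. Thus \eqref{b} and \eqref{Derivative} imply
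\begin{equation}\label{Integral}
\int_{\mu_0}^{\alpha_1}\frac{D_1-D}{(\alpha-b)(\alpha-b_1)}\,d\alpha\le0\,.
\end{equation}
We have $b-\alpha_*=(d\,m/2-D)/n=O(d\,m/n)$, and the same holds for $b_1$. Since $\alpha-\alpha_*\ge d\,m/4$, the denominator is $(\alpha-\alpha_*)^2\,(1+O(1/d))$. Moreover $d\alpha/(\alpha-\alpha_*)^2$ is a constant multiple of $d\tau$. By Proposition~\ref{Prop:High}, the integral in \eqref{Integral} is bounded from below by a positive multiple of
\[
\frac{9\,\tau_1^2}{4\,(2+\tau_1)^2}-\int_0^{\tau_1}\frac{\tau\,d\tau}{(1+\tau)^2}-o(1)\,\tau_1^2\,.
\]
The function $\tau/(1+\tau)^2$ is concave on $[0,1]$, so its integral is at most $2\,\tau_1^2/(2+\tau_1)^2$. The above expression is therefore at least $\big(\frac1{36}-o(1)\big)\,\tau_1^2$. This contradicts \eqref{Integral} if $d\ge d_0(\gamma_0)$, and Proposition~\ref{Prop:Reduction} applies.

Finally, let $\gamma<3/4$ and $m_0=2\gamma$. For $d$ large, Proposition~\ref{Prop:High} gives $D<0$, that is, $b>\vartheta\,\mu_0$, for every $\alpha>\mu_0$. By \eqref{Derivative}, the function $\mu(\alpha)^{1/\eta}/(\alpha-\vartheta\,\mu_0)$ increases to $1/\mathsf c$ on $[\mu_0,+\infty)$. Hence $\mathsf c\,\mu_0^{1/\eta}<\eta\,\mu_0$, which means that $\mu_0<\bar\mu$. As observed in the introduction, this implies $\sB_{\gamma,d}>\vartheta\,\bar\mu$.
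\end{proof}

\appendix
\section{Comparison of two polynomials}\label{App}

The polynomials of Section~\ref{Sec:One} expand as
\begin{align*}
F_1&=2d^2\,(d+2)-(d^4+9d^3+18d^2+12d)\,\theta+(d^3+4d^2+6d-9)\,\theta^2\,,\\
F_2&=2\,(d+2)(d^2+d+2)-(d^4+10d^3+19d^2+6d+4)\,\theta\\
&\qquad+2\,(d+2)(d^2-1)\,\theta^2\,.
\end{align*}
In particular $F_1$ is convex and $F_1(1)=-\,(d^4+6d^3+10d^2+6d+9)<0$. Let $r=(d^2+d+2)/d^2$. For $0<\theta<1$ we have
\[
\frac{F_2-r\,F_1}\theta=10d^2+42d+44+\frac{24}d+\Big(d^3-d^2-14d-9-\frac3d+\frac{18}{d^2}\Big)\,\theta>0\,,
\]
because the coefficient of $\theta$ is at least $-\,14d-12$. Moreover $r\ge4\,d\,(d+1)/a_d$, since
\[
(d^2+d+2)\,a_d-4d^3\,(d+1)=(d-1)(d^4+2d^3-3d^2+2d-8)\ge0
\]
for any integer $d\ge1$. Hence $F_2(\theta)>\frac{4\,d\,(d+1)}{a_d}\,F_1(\theta)$ whenever $0<\theta<1$ and $F_1(\theta)>0$.

\end{document}
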